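\documentclass[10pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\ctl}{\mathrm{ctl}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}
\title{Robust Indexing at Every Error Rate:\\ Order-Optimal Codes for the Sliced Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the sliced channel, a basic model of DNA storage, data is written as an unordered set of $M$ binary strings of length $L$, and an adversary makes $K$ errors anywhere in the set. Explicit codes with redundancy of optimal order were known only for restricted ranges of $K$. We settle the order of the redundancy for every $K$, throughout the positive-rate range $M\le 2^{(1-\epsilon)L}$. The optimal redundancy for $K$ substitutions, deletions and insertions is $\Theta(K\log(2ML/K))$, and it is attained by codes with deterministic encoding and decoding in $\poly(ML)$ time. In particular, for $L=\beta\log M$, a fraction $\xi$ of worst-case errors can be corrected efficiently at rate $1-1/\beta-O(\xi\log(1/\xi))$, and this dependence on $\xi$ is best possible. The main idea is to index each string by a \emph{quantized} version of its data. Recovering such an index costs a constant number of bits per error, because the errors do not have to be located.
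\end{abstract}

\section{Introduction}
A DNA storage system keeps a file in a pool of short molecules~\cite{Church,Organick}. The pool has no addresses, so the molecules are read in an unknown order, and both synthesis and sequencing substitute, delete and insert symbols. The sliced channel~\cite{Sets,Sliced} isolates these features. Its input is a set of $M$ strings of length $L$, and its output is the set obtained after at most $K$ errors in total. In applications $L$ is a small multiple of $\log M$, and $K$ is a small but constant fraction of $ML$.

For random errors, the capacity of related channels has been studied in~\cite{Shuffling,Weinberger,LiuRaviv}. For worst-case errors, the central question is whether the loss of order makes error correction more expensive. An ordinary string of length $ML$ needs $\Theta(K\log(2ML/K))$ redundant bits. Sima, Raviv and Bruck~\cite{Sliced} showed that the same order suffices for sets when $K$ is constant. They later obtained explicit codes by \emph{robust indexing}~\cite{Robust}, in which the indices of the strings form an error-correcting code whose choice carries data. Their codes have redundancy $O(K\log ML+K^3)$ and require $L=\Omega(K\log M+K^3)$. Hence they correct only a constant number of errors when $L=O(\log M)$. The running time of their deletion code is also exponential in $K$. They left open the construction of optimal codes for a wider range of $K$, $M$ and $L$.

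Other constructions do not fill this gap. Treating each erroneous string as arbitrarily corrupted costs $O(KL)$ bits~\cite{Sets,Wei}, which is vacuous once $K\ge M$. The codes of~\cite{Anchor,Wei} are designed for a bound on the number of errors in each string, whereas here the adversary decides how to spread the errors. Correcting $j$ errors inside each string, and leaving $K/j$ strings to an outer code, costs $\Omega(Mj+KL/j)=\Omega(\sqrt{KML})$ bits.

This paper gives order-optimal codes for all values of $K$. An \emph{edit} is a substitution, a deletion or an insertion. The main result is the following.

\begin{theorem}\label{thm:main}
Fix $0<\epsilon<1$. For all positive integers $M,L,K$ with $M\le 2^{(1-\epsilon)L}$ and $K\le ML$, there is an explicit $K$-edit code with redundancy $O(K\log(2ML/K))$. Encoding and decoding are deterministic and take $\poly(ML)$ time. The implied constant and the degree of the polynomial depend only on $\epsilon$.
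\end{theorem}

The condition on $M$ excludes no family of positive rate, since there are only $2^{o(ML)}$ sets when $L\le(1+o(1))\log M$.

The idea of the proof is as follows. Write $g=ML/K$. It is natural to handle the strings that have about $j$ errors in a separate round, for $j$ ranging over powers of two. About $\log g$ rounds are needed, and each must be prepared for $K/j$ strings. Correcting one such string costs about $j\log(L/j)$ bits, so the total is $K\log^2 g$. We use these rounds to recover only a \emph{center} of each string, that is, a nearby string chosen by a quantizer. The quantizer is built so that an edit ball of radius $j$ is mapped to only $2^{O(j)}$ centers, up to a harmless factor. A round therefore costs essentially $O(K)$ bits. The centers are close enough to the strings to serve as robust indices. Once the strings are indexed, a constant number of further steps corrects the errors themselves.

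The second result shows that Theorem~\ref{thm:main} cannot be improved by more than a constant factor, even for a single type of error. It extends to all $K$ the packing arguments of~\cite{Sets,Sliced,Wei}.

\begin{theorem}\label{thm:lower}
Under the assumptions of Theorem~\ref{thm:main}, and for $ML$ sufficiently large, every $K$-substitution code has redundancy $\Omega(K\log(2ML/K))$. The same holds for every $K$-deletion code with $K\ge2$.
\end{theorem}

\begin{remark}
Let $L=\beta\log M$ with $\beta>1$ fixed, and let $K=\xi ML$ with $\xi\le1/2$ fixed. As $M\to\infty$, the best rate is $1-1/\beta-\Theta(\xi\log(1/\xi))$, and a rate of this form is achieved in polynomial time. Here $1-1/\beta$ is the rate without errors. The concatenated scheme above loses $\Omega(\sqrt\xi)$.
\end{remark}

For a single string of length $n$, the explicit codes of Cheng, Jin, Li and Wu~\cite{CJLW} and of Haeupler~\cite{Haeupler} have redundancy $O(K\log^2(n/K))$, and~\cite{CJLW} also gives $O(K\log n)$. Theorem~\ref{thm:main} includes the case $M=1$. Recent work sharpens the leading constant for one string and fixed $K$~\cite{EnGad,GSY}; we do not optimize constants. Mitzenmacher and Morgan~\cite{MM} use locality-sensitive hashing to reconcile sets of nearby points, in a randomized and approximate setting.

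Several ingredients come from earlier work. Protecting the indicator vector of the indices, and storing redundancy in a recognizable string, follow~\cite{Robust}. Correcting hash values level by level follows~\cite{IMS,CJLW,Haeupler}. Cutting at a pattern comes from~\cite{BGZ,CJLW}, linking the resulting parts and masking the message come from~\cite{CJLW}, and self-matchings come from~\cite{HS}. Quantizing before hashing is in the spirit of Wyner--Ziv coding~\cite{WZ}, and our quantizer is a multi-scale version of the sparse partitions of~\cite{AP,Jia}.

Section~\ref{sec:prelim} fixes the model and the tools. Section~\ref{sec:code} constructs the code from a short sketch. The sketch is built in Sections~\ref{sec:index}--\ref{sec:pieces}, which treat the indexing, the quantizer and the final correction. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}
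Logarithms are to base 2, and $[m]=\{1,\ldots,m\}$. A \emph{word} is a set of $M$ distinct strings in $\{0,1\}^L$. The channel applies at most $K$ edits in total and outputs the set of resulting strings, so strings that become equal are merged. A set $\mathcal C$ of words is a \emph{$K$-edit code} if no two of its words have a common output. Substitution and deletion codes are defined by allowing only one type of edit. The redundancy of $\mathcal C$ is $\log\binom{2^L}{M}-\log|\mathcal C|$.

We write $d(\bx,\by)$ for edit distance. For multisets $S,T$ of strings, $d(S,T)$ is the least total edit distance of a one-to-one pairing, where either side may be padded with empty strings.

\begin{example}
One substitution turns $S=\{0011,0111\}$ into $T=\{0111\}$, but $d(S,T)=4$. Merged strings will therefore need separate attention.
\end{example}

A \emph{substring} is always contiguous and comes with its position. An \emph{alignment} writes two strings in two rows with gaps. A column is an \emph{error} unless it holds two equal symbols, and $d(\bx,\by)$ is the least possible number of errors. A \emph{run} is a set of consecutive columns. For a substring of either row,
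\begin{itemize}
\item its \emph{range} is the run from its first symbol to its last;
\item its \emph{cost} is the number of errors in its range;
\item its \emph{image} is the substring of the other row in its range.
\end{itemize}
The distance from a substring to its image is at most its cost, and disjoint substrings have disjoint ranges. If $d(\bx,\by)\le e$ and both strings are cut after their $m$-th symbol, then the two prefixes are within distance $2e$, and so are the two suffixes.

Throughout, we put
\[
n=ML,\quad g=n/K,\quad \ell=\min\{L,\lceil20\log n\rceil\},\quad b=\lceil6\log g\rceil,\quad \tau=\lceil100\log g\rceil,\quad \eta=\epsilon/100.
\]
All implied constants depend only on $\epsilon$. If $g$ is bounded by a constant, a code with one word proves Theorem~\ref{thm:main}. We therefore assume that $g$ is sufficiently large. Then $n$, $L$ and $\ell$ are large too, because $\log g\le\log n\le2\ell$. Note that $\log n=\log K+\log g=O(K\log g)$.

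At most $(O(1+m/j))^j$ strings are within distance $j\ge1$ of a given string of length $m$. Also, for $k\le m/4$ there are binary codes with $m$ message bits and $O(k\log^2(m/k))$ redundant bits that correct $k$ edits, with polynomial-time encoding and decoding~\cite{CJLW}. We can thus fix a constant $0<\delta\le\eta/100$ such that, for all large $m$:
\begin{itemize}
\item[(F1)] At most $2^{\eta m}$ strings are within distance $20\delta m$ of a given string of length at most $3m$.
\item[(F2)] There is a polynomial-time code $\Enc_m$ of length $m$, with $\lfloor(1-\eta)m\rfloor$ message bits, that corrects $40\delta m$ edits.
\end{itemize}

An \emph{estimate} of a set $A$ \emph{with error $D$} is a set $\hat A$ such that $|A\triangle\hat A|\le D$. The next lemma is a standard consequence of algebraic geometry codes; see Appendix~\ref{app:ag}.

\begin{lemma}\label{lem:rec}
Let $D>0$ and $A\subseteq[R]$. One can compute $O(D\log(2+R/D))$ bits from which $A$ is recovered, given any estimate with error $D$. Both algorithms take $\poly(R)$ time. No bits are needed if $D<1$.
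\end{lemma}

We use three ways of dividing a string $\bx$, where $m$ is a large integer.

\emph{Parts.} If $|\bx|\ge m$, its \emph{$m$-parts} are $\lfloor|\bx|/m\rfloor$ consecutive substrings covering $\bx$. All have length $m$ except the last, whose length is in $[m,2m)$.

\emph{Cells.} The \emph{$m$-cells} of $\bx$ are the substrings at positions $(km,km+4m]$ for $0\le k\le|\bx|/m$, truncated at the end of $\bx$. Every substring of length at most $3m$ lies in a cell. In an alignment, each column lies in the ranges of at most four cells of $\bx$.

\emph{Markers.} Consider the pattern $0^k1$ with $4m\le2^{k+1}<8m$. A position $i>m$ is an \emph{$m$-marker} if $i+2m-1\le|\bx|$ and the pattern occurs in $(x_i,\ldots,x_{i+2m-1})$ exactly once, at the start. Markers are at least $m$ apart. Cutting before every marker divides $\bx$ into \emph{natural $m$-segments}, each of length at least $m$ unless $|\bx|<m$.

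Given an alignment, a natural $m$-segment is \emph{preserved} if there is no error in its range or within $2m$ columns of it.

\begin{lemma}\label{lem:stable}
Suppose that the errors in a collection of alignments are covered by $t$ runs of total length $t'$. Then all but $O(t+t'/m)$ natural $m$-segments, in either row, are preserved. The image of a preserved segment is an identical natural segment with the same $2m$ symbols on each side.
\end{lemma}
\begin{proof}
A run of $k$ columns comes within $2m$ columns of $O(1+k/m)$ segments. Whether a position is a marker depends only on the $2m$ symbols that start there and on whether $m$ symbols precede it.
\end{proof}

\section{Code construction}\label{sec:code}
The encoder scrambles the data into a word that looks random, computes a short sketch of that word, and writes the sketch into a few recognizable strings.

We say that the strings are \emph{short} if $L=\ell$, and \emph{long} otherwise. The errors are \emph{dense} if $g^2<\ell$, and \emph{sparse} otherwise. We call the case of short strings with $g>2^{\epsilon L/4}$ \emph{elementary}. Put $w=\lfloor g\rfloor$ for dense errors and $w=\ell$ for sparse errors.

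For dense errors, the $\ell$-parts of a string are its \emph{segments}, and the $w$-parts of a segment are its \emph{blocks}. The segments of a string are gathered into \emph{groups} of $\lceil g\rceil$ consecutive segments, the last group possibly being smaller. A \emph{self-matching} of size $k$ in a group consists of blocks $\bu_1,\ldots,\bu_k$ and pairwise disjoint substrings $\bv_1,\ldots,\bv_k$ of the group, both listed from left to right, such that $\bv_i$ is disjoint from $\bu_i$ and $d(\bu_i,\bv_i)\le6\delta w$.

A word $X$ is \emph{regular} if it has the following properties.
\begin{itemize}
\item[(R1)] Call a string of $X$ \emph{exceptional} if it has a substring $\bu$, with $\ell\le|\bu|<2\ell$, that is within distance $12\delta\ell$ of a substring lying in another string or starting more than $\ell/10$ positions away. At most $K/L$ strings are exceptional, and none is if the strings are long. This property is not required in the elementary case.
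\item[(R2)] For $m\in\{\ell,b\}$, divide each string into consecutive \emph{stretches} of length $4m\tau$, ignoring the remainder. At most $K$ stretches, read as strings on their own, have no $m$-marker.
\item[(R3)] At most $K$ positions start a substring of length $b$ that occurs again in the same string within $g^4$ positions.
\item[(R4)] For dense errors, the maximum sizes of self-matchings, summed over all groups, total at most $50K/w$.
\end{itemize}
We record two consequences. First, a string that is not exceptional has at least $L/(2\ell)$ disjoint substrings of length $\ell$, so it is at distance more than $6\delta L$ from every other string of $X$.

Second, put $G_m=16m\tau$ for $m\in\{\ell,b\}$. Take any disjoint substrings of $X$ and divide them into natural $m$-segments. A segment of length $k>G_m$ contains at least $k/(8m\tau)$ stretches, and these have no marker. By (R2), cutting all such segments into their $(G_m/2)$-parts produces at most $K$ parts. We refer to this operation as \emph{splitting the long segments}.

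The following lemma is proved in Sections~\ref{sec:index}--\ref{sec:pieces}.

\begin{lemma}\label{lem:sketch}
A regular word $X$ has a sketch of $O(K\log g)$ bits from which it can be recovered, given any multiset $T$ with $d(X,T)\le10K/\delta$. In the elementary case, $T$ is instead any estimate of $X$ with error $10K/\delta$. Both algorithms take $\poly(n)$ time.
\end{lemma}

Let $r=O(K\log g)$ be an integer, at least $K+\ell$, that bounds the length of the sketch together with the $O(\log n)$-bit seed introduced below. Put $\rho=\lceil\delta^{-2}\rceil r$ and
\[
(M',L')=\begin{cases}(1,\rho)&\text{if }\rho\le\delta L,\\(\lceil\rho/L\rceil,L)&\text{otherwise.}\end{cases}
\]
Then $\ell\le L'\le L$ and $\rho\le M'L'=O(K\log g)$. Also $M'\le M$, since $g$ is large. The \emph{head} of a string is the whole string if $L'=L$, and its first $L'$ symbols otherwise.

Let $\kappa=\lfloor\eta L'\rfloor$. Let $L_0=0$ for short strings and $L_0=\lceil L'/2\rceil$ for long strings. For $i\in[M']$ and $\bs\in\{0,1\}^\kappa$, define the \emph{control head}
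\[
\ctl(i,\bs)=\big(0^{L_0},\Enc_{L'-L_0}(i,\bs)\big).
\]
The pair $(i,\bs)$ fits, because $\log M'\le(1-\epsilon)L'$ for short strings and $\log M'\le L'/20$ for long strings. By (F2), it can be decoded from any string within distance $2\delta L'$ of $\ctl(i,\bs)$. A string of $X$ is \emph{suspicious} if its head is within distance $4\delta L'$ of some control head.

Let $\mathcal U$ be the set of words whose strings have distinct $\ell$-bit prefixes and which contain, for each $i\in[M']$, a \emph{reserved} string whose head is the $\ell$-bit representation of $i-1$ followed by zeros. The next lemma is proved in Appendix~\ref{app:scramble}.

\begin{lemma}\label{lem:scramble}
There are injective maps $\pi_\sigma$ from $\mathcal U$ to words, acting on each string of a word and indexed by seeds $\sigma$ of $O(\log n)$ bits, with these properties.
\begin{enumerate}
\item $\pi_\sigma$ and its inverse are computable in $\poly(n)$ time.
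\item The heads of the scrambled reserved strings depend only on $\sigma$.
\item For every $U\in\mathcal U$ one can find in $\poly(n)$ time a seed such that $\pi_\sigma(U)$ is regular and has at most $K/L$ suspicious strings, and none if the strings are long.
\end{enumerate}
\end{lemma}

\textbf{Encoding:}
\begin{itemize}
\item[\textbf{(1)}] Map the message to a word $U\in\mathcal U$, using enumerative coding~\cite{Cover} for the set of prefixes.
\item[\textbf{(2)}] Find $\sigma$ as in Lemma~\ref{lem:scramble}, and compute the sketch of $X=\pi_\sigma(U)$.
\item[\textbf{(3)}] Encode the seed and the sketch with $\Enc_{M'\kappa}$, and cut the result into $\bs_1,\ldots,\bs_{M'}\in\{0,1\}^\kappa$.
\item[\textbf{(4)}] Overwrite the head of the $i$-th reserved string of $X$ with $\ctl(i,\bs_i)$. If this creates duplicates, restore the size $M$ by adding arbitrary unused \emph{filler} strings.
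\end{itemize}
A duplicate involves a suspicious string, so there are at most $K/L$ fillers.

\textbf{Decoding:}
\begin{itemize}
\item[\textbf{(1)}] For every received string whose head is within distance $2\delta L'$ of some $\ctl(i,\bs)$, record $(i,\bs)$. Let $\hat\bs_i$ be the value recorded for $i$, chosen arbitrarily if there is none or there are several. Decode the seed and the sketch from $(\hat\bs_1,\ldots,\hat\bs_{M'})$.
\item[\textbf{(2)}] Compute the heads of the reserved strings of $X$ from $\sigma$. If $L'<L$, restore the head of the string that produced a record. If $L'=L$, discard all strings that produced a record and add the reserved strings of $X$. Call the result $T$.
\item[\textbf{(3)}] Recover $X$ by Lemma~\ref{lem:sketch}, and output the message of $\pi_\sigma^{-1}(X)$.
\end{itemize}

To prove correctness, call a string of the codeword \emph{heavy} if it suffers more than $\delta L'$ edits. There are at most $K/(\delta L')$ heavy strings. We have $\hat\bs_i=\bs_i$ unless the $i$-th control string is heavy, or a record for $i$ comes from a heavy, suspicious or filler string. Hence at most $4K/(\delta L')\le4\delta M'$ values are wrong, and Step~(1) succeeds by (F2).

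Suppose that $L'<L$. Then the strings are long and $K<\delta L'$, so no string is heavy, suspicious or exceptional. The strings of the codeword are at pairwise distance more than $6\delta L-L'>2K$, so none merge. Exactly one string produces a record, and $d(X,T)\le2K$.

Suppose that $L'=L$, outside the elementary case. Consider the strings of $X$ that are not reserved, heavy, suspicious or exceptional. Their received versions produce no record and are distinct. Pair these strings with their received versions, and pair the reserved strings with themselves. All that remains in $X$ and $T$ comes from at most $K/(\delta L)+3K/L$ heavy, suspicious, exceptional or filler strings. Pairing it with empty strings gives $d(X,T)\le10K/\delta$.

In the elementary case, $X$ and $T$ differ only through edited, suspicious and filler strings, so $|X\triangle T|\le10K/\delta$. Thus Step~(3) succeeds in all cases.

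Finally, at least half of all words have distinct $\ell$-bit prefixes, and $\binom{2^\ell}{M}\le2^{\ell M'}\binom{2^\ell-M'}{M-M'}$. Therefore
\[
|\mathcal U|=\binom{2^\ell-M'}{M-M'}2^{M(L-\ell)-M'(L'-\ell)}\ge2^{-M'L'-1}\binom{2^L}{M}.
\]
The redundancy is $M'L'+O(1)=O(K\log g)$, which proves Theorem~\ref{thm:main}.

\section{Robust indexing by quantization}\label{sec:index}
We now begin the proof of Lemma~\ref{lem:sketch}. In the elementary case $L=O(\log g)$, and it suffices to apply Lemma~\ref{lem:rec} to $X\subseteq\{0,1\}^L$. In all other cases the sketch first lists the exceptional strings, which takes $O(K)$ bits, and we remove them from $X$. Thus we may assume that $X$ has no exceptional strings and that $d(X,T)=O(K)$. For the analysis, fix a pairing and alignments with $O(K)$ errors in total.

The goal of this section is to tell the decoder where its material belongs.

\begin{lemma}\label{lem:index}
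The encoder can cut the strings of $X$ into pieces $\bx_1,\ldots,\bx_P$ of length at most $g^4$, and compute $O(K\log g)$ bits, with the following property. From these bits and $T$, the decoder finds $P$, the way in which the pieces concatenate into strings, and strings $\by_1,\ldots,\by_P$. The errors of some alignments of $\bx_p$ with $\by_p$, $p\in[P]$, are covered by $O(K)$ single columns together with $O(K/\log g)$ runs of total length $O(K\log g)$.
\end{lemma}

The proof uses two lemmas. The first provides the quantizer and is proved in Section~\ref{sec:quant}.

\begin{lemma}\label{lem:quant}
There is a map $Q_m:\{0,1\}^m\to\{0,1\}^m$, computable in $2^{O(m)}$ time, such that $d(\bu,Q_m(\bu))\le\delta m$ for every $\bu$, and
\[
|\{Q_m(\bu):d(\bu,\bv)\le j\}|\le20m(m+1)^2\,2^{2j/\delta}
\]
for every string $\bv$ and every integer $j\ge0$.
\end{lemma}

The second improves an estimate of a set when the decoder has lists of candidates. Its elements are strings of length $\poly(n)$.

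\begin{lemma}\label{lem:sift}
Let $D>0$, $E\ge1/n$ and $n\le N^*\le\poly(n)$. Suppose that the encoder knows sets $Z\subseteq Z^*$ with $|Z|\le N\le N^*$ and $|Z^*|\le N^*$. Suppose that the decoder knows an estimate of $Z$ with error $D$, and a collection of lists of total size $\poly(n)$ such that
\begin{itemize}
\item[(a)] all but at most $E$ lists are subsets of $Z^*$;
\item[(b)] all but at most $E$ elements of $Z$ can be assigned to lists that contain them, at most nine to a list.
\end{itemize}
Then $O\big(D\log(2+NN^*/(DE))\big)$ bits from the encoder give the decoder an estimate with error $22E$. Both algorithms take $\poly(n)$ time.
\end{lemma}
\begin{proof}
If $D<1$ the estimate is exact, and if $E>N$ the empty set suffices. Otherwise let $R$ be the least power of two with $R\ge2NN^*/E$, so $R\ge n$. Take a family of hash functions into $[R]$ with collision probability at most $2/R$ and seeds of $O(\log R)$ bits, such as polynomial evaluation followed by an affine map.

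Call $z\in Z$ \emph{colliding} if it shares its hash value with another element of $Z^*$. The expected number of colliding elements is at most $E$, so exhaustive search finds a function $h$ with at most $E$ of them. The encoder sends the seed and the bits of Lemma~\ref{lem:rec} for $h(Z)$. Since $D\ge1$, we have $\log R=O(D\log(2+R/D))$, and the total length is as claimed. The decoder hashes its estimate and recovers $h(Z)$.

By bipartite matching between hash values and lists, the decoder then finds a largest set $\hat Z$ whose elements have distinct hash values in $h(Z)$ and can be assigned to lists containing them, at most nine to a list. By (b), $|\hat Z|\ge|Z|-2E$. At most $9E$ elements of $\hat Z$ are assigned to lists that are not subsets of $Z^*$. Every other element of $\hat Z\setminus Z$ shares its hash value with a colliding element, so there are at most $E$ of these. Hence $|\hat Z\setminus Z|\le10E$ and $|Z\setminus\hat Z|\le12E$.
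\end{proof}

\subsection{The indices}
For dense errors, segments were defined in Section~\ref{sec:code}. The \emph{anchor} of a segment is then the whole segment, and we put $G=2\ell$ and $j_0=\lceil\ell/g\rceil$.

For sparse errors, the \emph{segments} are the natural $\ell$-segments of the strings, after splitting the long ones. The \emph{anchor} of a segment is its first $\ell$ symbols, and we put $G=G_\ell$ and $j_0=1$. Groups again consist of $\lceil g\rceil$ consecutive segments of a string.

In both cases segments have length between $\ell$ and $G$, and
\begin{equation}\label{eq:over}
(\ell/w)\log w+\log G=O(j_0\log g),\qquad j_0\log g=O(\ell),\qquad \ell/j_0\le g^2.
\end{equation}

For $\ell\le|\bu|<2\ell$, define the \emph{center} $Q(\bu)$ by applying Lemma~\ref{lem:quant} to each $w$-part of $\bu$. Then $d(\bu,Q(\bu))\le2\delta\ell$. The \emph{index} of a segment is the pair formed by the center of its anchor and the length of the segment. Let $Z$ be the set of indices. By (R1), different segments have different centers.

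We claim that, for every string $\bv$ and every $j\ge1$,
\begin{equation}\label{eq:list}
|\{Q(\bu):\ell\le|\bu|<2\ell,\ d(\bu,\bv)\le2j\}|\le2^{O(j+j_0\log g)}.
\end{equation}
Indeed, fix $|\bu|$, and let $k\le2\ell/w$ be the number of $w$-parts. An optimal alignment cuts $\bv$ into $k$ substrings whose distances $j_1,\ldots,j_k$ from the parts of $\bu$ sum to at most $2j$. There are at most $2^{2j+k}$ choices of these distances. Given them, there are at most $\prod_i(2j_i+1)\le3^{2j}$ choices of the cuts. Given the cuts, Lemma~\ref{lem:quant} leaves $w^{O(k)}2^{4j/\delta}$ centers. Now \eqref{eq:list} follows from \eqref{eq:over}.

\subsection{Proof of Lemma~\ref{lem:index}}
Whenever a step invokes Lemma~\ref{lem:rec} or Lemma~\ref{lem:sift}, the encoder appends the corresponding bits to the sketch. These bits depend only on $X$ and the parameters.

\textbf{(1) A first estimate of $Z$.} For dense errors the decoder starts with the empty set, which has error at most $n/\ell\le2K/j_0$. For sparse errors it takes the indices of those natural $\ell$-segments of $T$ whose length is between $\ell$ and $G$. By Lemma~\ref{lem:stable} and the bound on split segments, the error is $O(K)$. In both cases it is $O(K/j_0)$.

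\textbf{(2) Recovering $Z$.} We run one round for each $j=j_0,2j_0,4j_0,\ldots$ with $j\le\ell/2$. The round starts from an estimate with error $D=\Theta(K/j)$.

The decoder forms one list for each $\ell$-cell of each string of $T$. The list contains all pairs $(Q(\bu),t)$ such that $t\le G$ and $\bu$ is within distance $j$ of a substring of the cell. Let $Z^*$ contain all pairs $(Q(\bu),t)$ such that $t\le G$ and $\bu$ is within distance $2j$ of a substring of a string of $X$. Only $O(n\ell)$ substrings are relevant, so \eqref{eq:over} and \eqref{eq:list} allow $N^*=n2^{O(j+j_0\log g)}\le\poly(n)$. We take $N=n/\ell$.

All but $O(K/j)$ cells have cost at most $j$, and the lists of such cells lie in $Z^*$. All but $O(K/j)$ anchors have cost at most $j$. The image of such an anchor has length between $\ell/2$ and $3\ell$, so it lies in a cell whose list contains the corresponding index. A cell has room for at most eight of these disjoint images. Thus Lemma~\ref{lem:sift} applies with $E=\Theta(K/j)$. The new error $22E$ does not depend on $D$, so constants do not accumulate over the rounds.

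Since $NN^*/(DE)\le(gj)^2\,2^{O(j+j_0\log g)}$, the round uses $O((K/j)(j+j_0\log g))$ bits. There are at most $2\log g$ rounds by \eqref{eq:over}. Their total is
\[
\sum_jO\!\left(K+\frac{j_0}{j}K\log g\right)=O(K\log g).
\]
The last estimate has error $O(K/\ell)$, and indices have $O(\ell)$ bits. Lemma~\ref{lem:rec} now recovers $Z$ with $O(K)$ further bits.

\textbf{(3) Finding the anchors.} A \emph{match} of a segment is a substring of a string of $T$ within distance $3\delta\ell$ of its center. The decoder chooses one match for each segment that has any.

Suppose that two matches lie in the same string and that their corresponding endpoints differ by at most $\delta\ell$. Their anchors are then within distance $(2+3+2+3+2)\delta\ell=12\delta\ell$, so they coincide by (R1). Hence an $\ell$-cell contains matches of only $O(1)$ segments.

In this step and in Step~(5), extend the range of each segment up to the next segment, or to the end of the alignment. Extend the range of the first segment of a string back to the start as well. The images of the segments then partition the paired string of $T$. Call a segment \emph{good} if its cost is at most $\delta\ell$ and none of its matches lies in a cell of cost more than $\delta\ell$. All but $O(K/\ell)$ segments are good.

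A good segment has a match, namely the image of its anchor. Any match $\bv$ of it has an image within distance $6\delta\ell$ of the anchor. By (R1), that image lies in the same string as the anchor and starts within $\ell/10$ positions of it. The columns between the starts of $\bv$ and the anchor lie in the range of one of the two, so they include at most $\delta\ell$ errors. Consequently,
\begin{equation}\label{eq:loc}
\text{each match of a good segment starts within $\ell/5$ positions of the start of the segment's image.}
\end{equation}

\textbf{(4) Linking the indices.} Let $Z'$ be the set of ordered pairs of indices of consecutive segments in a string of $X$. The decoder sorts the chosen matches in each string of $T$ by starting position, and takes the pairs of consecutive indices. By \eqref{eq:loc}, these sequences agree with the true ones after the segments that are not good are removed. Each removal changes at most three pairs in a sequence. The decoder therefore has an estimate of $Z'$ with error $O(K/\ell)$, and Lemma~\ref{lem:rec} recovers $Z'$ with $O(K)$ bits.

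The decoder now knows the sequence of indices of every string. Both sides order the strings by their first index.

\textbf{(5) Estimating the groups.} Define the \emph{start} of a segment as the start of its chosen match. For the first segment of a string, use instead the start of the received string containing that match. The decoder estimates a segment by the substring from its start to just before the start of the next segment. For the last segment of a string, the estimate extends to the end of the received string. If this does not define a substring of length at most $2G$, the estimate is empty. A group is estimated by concatenating the estimates of its segments.

Call a segment \emph{sound} if it is good and its successor, if there is one, is good. There are $O(K/\ell)$ unsound segments. Each can be aligned with its estimate in at most $3G$ columns.

Consider a maximal sequence of consecutive sound segments within a group. By \eqref{eq:loc}, its estimate differs from its image by at most $\ell/5$ symbols at either end, and by none at an end of the string. Every other end is adjacent to an unsound segment or to one of at most $n/(g\ell)=K/\ell$ boundaries between groups. These ends contribute $O(K)$ errors.

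The errors between the groups and their estimates are thus covered by $O(K)$ single columns and $O(K/\ell)$ runs of at most $3G$ columns each. For sparse errors, take the groups as the pieces. They have length at most $\lceil g\rceil G\le g^4$. Since $G=O(\ell\log g)$ and $\ell\ge\frac12\log g$, the lemma follows.

\textbf{(6) Refining the groups for dense errors.} Now $G=2\ell$, so the groups can be aligned with their estimates using $O(K)$ errors in total. Costs and images in this step refer to these alignments. The groups are too long to serve as pieces, but the decoder knows the center of every block, which is within distance $2\delta w$ of that block.

For each group, the decoder assigns disjoint substrings of the estimate, in left-to-right order, to as many blocks as possible. Each substring must be within distance $3\delta w$ of the center of its block. This is done by dynamic programming. The images of the blocks of cost at most $\delta w$ form a valid assignment, so only $O(K/w)$ blocks are unassigned.

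Call a block \emph{located} if the image of its assigned substring intersects the block. Only $O(K/w)$ assigned substrings have cost more than $\delta w$. The other assigned substrings have images within distance $6\delta w$ of their blocks. Those images that miss their blocks form self-matchings. By (R4), all but $O(K/w)$ blocks are therefore located.

Divide each group into pieces of $w$ consecutive blocks, the last piece possibly being smaller. Pieces have length at most $2w^2\le g^4$, and their number is at most $n/w^2+n/\ell=O(K/w)$. The decoder cuts the estimate of a group into one string $\by_p$ per piece, so that each assigned substring belongs to the piece of its block.

The \emph{core} of a piece consists of the blocks strictly between its first and last located blocks, and is empty if fewer than two blocks are located. The image of the core lies in $\by_p$. Only $O(K/w)$ blocks, hence $O(K)$ symbols, lie outside the cores. As there are $O(K)$ errors, only $O(K)$ symbols of the estimates lie outside the images of the cores. It follows that $\sum_pd(\bx_p,\by_p)=O(K)$, which completes the proof of Lemma~\ref{lem:index}. All steps take $\poly(n)$ time, because $2^\ell\le\poly(n)$.

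\section{Computing $Q_m$ in time $2^{O(m)}$}\label{sec:quant}
This section proves Lemma~\ref{lem:quant}. Let $B(\bu,t)$ be the set of strings in $\{0,1\}^m$ within distance $t$ of $\bu\in\{0,1\}^m$. There are at most $(m+1)2^m$ such balls.

We first construct, for $0\le i\le m$, a set $A_i\subseteq\{0,1\}^m$ such that every ball $B$ satisfies
\begin{equation}\label{eq:sample}
|B\cap A_i|\le2^{1-i}|B|+4m,\qquad\text{and}\qquad B\cap A_i\ne\emptyset\ \text{ if }|B|\ge4m2^i.
\end{equation}
Take $A_0=\{0,1\}^m$. For $i\ge1$, include each string independently with probability $2^{-i}$, and consider
\[
\sum_B2^{|B\cap A_i|-2^{1-i}|B|-4m}+\big|\{B:|B|\ge4m2^i,\ B\cap A_i=\emptyset\}\big|.
\]
Its expectation is at most $(m+1)2^m(2^{-4m}+e^{-4m})<1$. Its conditional expectations are sums of explicit products. Deciding on the strings one at a time therefore yields, in $2^{O(m)}$ time, a set for which the expression is less than 1. This set satisfies \eqref{eq:sample}.

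For each $\bu$, choose an integer $t(\bu)\ge0$ maximizing $|B(\bu,t)|2^{-t/\delta}$. The maximum is at least 1, so $t(\bu)\le\delta m$. By maximality,
\begin{equation}\label{eq:growth}
|B(\bu,t(\bu)+k)|\le2^{k/\delta}|B(\bu,t(\bu))|\qquad\text{for all }k\ge0.
\end{equation}
Let $i(\bu)$ be the largest $i\ge0$ with $4m2^i\le|B(\bu,t(\bu))|$, or 0 if there is none. In either case $|B(\bu,t(\bu))|<8m2^{i(\bu)}$. Define $Q_m(\bu)$ as the first element of $A_{i(\bu)}\cap B(\bu,t(\bu))$, which is nonempty. Then $d(\bu,Q_m(\bu))\le\delta m$.

Now fix $\bv$ and $j$. Consider the strings $\bu$ with $d(\bu,\bv)\le j$ that have a given pair $(t(\bu),i(\bu))=(t,i)$, and let $\bu_0$ be one of them. All their centers lie in $A_i\cap B(\bu_0,t+2j)$. By \eqref{eq:sample} and \eqref{eq:growth}, this set has at most
\[
2^{1-i}\cdot2^{2j/\delta}\cdot8m2^i+4m\le20m\,2^{2j/\delta}
\]
elements. There are at most $(m+1)^2$ pairs $(t,i)$, and the lemma follows.

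\section{Correcting the indexed pieces}\label{sec:pieces}
We complete the proof of Lemma~\ref{lem:sketch} by recovering the pieces $\bx_p$ from the strings $\by_p$ of Lemma~\ref{lem:index}. Costs and images refer to the alignments of that lemma. We apply Lemmas~\ref{lem:rec} and~\ref{lem:sift} four times in total, at $O(K\log g)$ bits each.

\textbf{(1) Recovering the positions.} Divide every piece into its natural $b$-segments and split the long ones. Call the resulting substrings \emph{chunks}. The \emph{name} of a chunk is its first $b$ bits, provided that the chunk is a natural segment, is not the first in its piece, and those bits occur nowhere else in the piece. Otherwise its name is its starting position in the piece. The two kinds of names are marked as different, so names are distinct within a piece.

Describe each chunk by the tuple
\[
(p,\ \text{its name},\ \text{its length},\ \text{the name of the next chunk or an end symbol}).
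\]
There are $n\cdot\poly(g)$ possible descriptions. The decoder forms descriptions of the natural $b$-segments of the strings $\by_p$, omitting those longer than $G_b$. It names a first segment by position 1, and every other segment by its first $b$ bits.

By Lemma~\ref{lem:stable}, all but $O(K)$ natural segments on either side are preserved. At most $K$ chunks arise from splitting, and by (R3) at most $K$ others are renamed because of a repeat. The two sets of descriptions therefore differ in $O(K)$ elements, and Lemma~\ref{lem:rec} recovers the true set. By following the names, the decoder learns the position and length of every chunk.

The decoder fills each chunk with a segment of $\by_p$ that has the same description, or with zeros if there is none. A chunk is filled correctly unless it is not preserved, its description was affected by splitting or renaming, or it shares its description with a segment of $\by_p$ that is not preserved. Hence only $O(K)$ chunks are wrong.

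\textbf{(2) Reducing the scale.} Let $j=\lceil\sqrt{\log g}\rceil$. For an integer $\lambda$, cut each piece into \emph{tiles} of length $\lambda$, the last possibly shorter. Let $Z_\lambda$ be the set of triples $(p,i,\bu)$ such that $\bu$ is the $i$-th tile of $\bx_p$. Chunks have length at most $G_b=O(bj^2)$, so Step~(1) gives an estimate of $Z_{bj^2}$ with error $O(K)$.

For $\lambda=bj^2$ and then $\lambda=bj$, we turn an estimate of $Z_\lambda$ with error $D=\Theta(K)$ into an estimate of $Z_{\lambda/j}$ with error $O(K)$.

For each $\lambda$-cell of $\by_p$, the decoder lists all $(p,i,\bu)$ such that $i\le g^4$, $|\bu|\le\lambda$, and $\bu$ is within distance $j$ of a substring of the cell. Let $Z^*$ contain all $(p,i,\bu)$ such that $i\le g^4$, $|\bu|\le\lambda$, and $\bu$ is within distance $2j$ of a substring of $\bx_p$. Since $j\log\lambda=O(\log g)$, we may take $N=n$ and $N^*=n\cdot\poly(g)$.

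A run of $k$ columns meets $O(1+k/\lambda)$ tiles and cells. By Lemma~\ref{lem:index}, the number of tiles and cells of cost more than $j$ is thus
\[
O\!\left(\frac Kj+\frac K{\log g}+\frac{K\log g}{\lambda}\right)=O(K/j).
\]
The list of every other cell lies in $Z^*$. Every other tile has its image in a cell whose list contains the triple of that tile. This image has length at least $\lambda/2$ unless the tile is the last in its piece, so at most nine tiles are assigned to a cell.

Lemma~\ref{lem:sift} applies with $E=\Theta(K/j)$, and $NN^*/(DE)\le\poly(g)$. It gives an estimate of $Z_\lambda$ with error $O(K/j)$. Cutting each tile into at most $j$ tiles of length $\lambda/j$ gives an estimate of $Z_{\lambda/j}$ with error $O(K)$.

\textbf{(3) Recovering the contents.} The decoder now has an estimate of $Z_b$ with error $O(K)$, in a universe of size $n\cdot\poly(g)$. Lemma~\ref{lem:rec} recovers $Z_b$, and with it all the pieces and the word $X$. This proves Lemma~\ref{lem:sketch}.

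\section{A matching lower bound}\label{sec:lower}
We prove Theorem~\ref{thm:lower}. In this section $n$, and hence $L$, is large, but $g\ge1$ is arbitrary. Let $m=\lfloor\delta L\rfloor$. Call two strings \emph{close} if their Hamming distance is at most $2m$. A string in a word is \emph{isolated} if it is close to no other string of the word.

Draw $M$ strings uniformly without replacement. By (F1), each is close to an earlier one with conditional probability at most $2M2^{\eta L-L}\le2^{-\epsilon L/2}$. The probability that this happens at least $M/8$ times is at most $2^{M-\epsilon n/16}$.

Now condition on a word in which more than $M/2$ strings are not isolated. Its order is uniformly random, so on average more than $M/4$ strings are close to an earlier one. Thus at least $M/8$ of them are, with probability at least $1/8$. It follows that all but a fraction $2^{-\epsilon n/20}$ of the words have at least $M/2$ isolated strings.

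In such a word, select the first $m$ positions of $\lceil M/2\rceil$ isolated strings. This gives $n'\ge\delta n/4$ positions. Let
\[
K'=\min\{\max\{1,\lfloor K/2\rfloor\},\lfloor n'/4\rfloor\}.
\]
Flipping exactly $K'$ selected positions produces $\binom{n'}{K'}$ different words, each with $M$ distinct strings.

In a $K$-substitution code, different codewords produce disjoint collections of words. The same is true in a $K$-deletion code with $K\ge2$. Otherwise the strings of two codewords could be paired with total Hamming distance at most $2K'\le K$, and deleting the differing positions from both would give a common output. In either case
\[
|\mathcal C|\le\binom{2^L}{M}\left(2^{-\epsilon n/20}+\binom{n'}{K'}^{-1}\right).
\]
Both $\epsilon n/20$ and $\log\binom{n'}{K'}\ge K'\log(n'/K')$ are $\Omega(K\log(2n/K))$. This quantity tends to infinity with $n$, and the theorem follows.

\section{Conclusions and Future Work}
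We determined the optimal redundancy of the sliced channel up to a constant factor, for every number of errors and all parameters of positive rate, and attained it with polynomial-time codes. In this sense, losing the order of the strings does not make error correction more expensive, even when a constant fraction of the symbols is corrupted.

The constants and the degree of the running time are large, and the leading constant for growing $K$ remains undetermined. It would also be interesting to obtain near-linear time, and to correct the loss of $s$ whole strings with only $O(sL)$ additional bits.

\appendices
\section{Proof of Lemma~\ref{lem:scramble}}\label{app:scramble}
The map $\pi_\sigma$ has three stages, with independent seeds.
\begin{enumerate}
\item Sort the strings by their $\ell$-bit prefixes. Add a mask, modulo 2, to the concatenation of their remaining bits. The mask is drawn from a space in which any $k\le700\log n$ bits take any given value with probability at most $2^{1-k}$. Seeds of $O(\log n)$ bits suffice~\cite{AGHP}.
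\item Replace each prefix $a\in\mathbb F_{2^\ell}$ by $\alpha_1a+\alpha_0$, where $\alpha_1\ne0$ and $\alpha_0$ are uniform.
\item For $m=\ell$ and $m=b$, add the same periodic mask to every string. Its period consists of the $\tau$ vertices of a random walk on an explicit constant-degree expander on $\{0,1\}^{4m}$, whose nontrivial normalized eigenvalues have absolute value at most $1/32$. This takes $O(m+\tau)=O(\log n)$ random bits.
\end{enumerate}
The stages can be undone in reverse order. The reserved strings have the smallest prefixes, so their scrambled heads depend only on $\sigma$.

The first two stages ensure that an event depending on at most $700\log n$ bits, in at most two strings, has at most four times the probability that it has for independent uniform bits. We use this bound for all properties except (R2). Below, $o(1)$ refers to $g\to\infty$.

\emph{Property (R1).} Suppose that the strings are long, so $\ell\ge20\log n$. There are $O(n^2\ell^2)$ relevant pairs of disjoint substrings. By (F1), each is within distance $12\delta\ell$ with probability at most $4\cdot2^{\eta\ell-\ell}$.

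There are $O(n\ell^3)$ relevant overlapping pairs whose starts differ by more than $\ell/10$. If such a pair is within distance $12\delta\ell$, then the first $\lfloor\ell/10\rfloor$ bits of the earlier substring are within that distance of a prefix of the later one, from which they are disjoint. This has probability $O(\ell2^{\eta\ell-\ell/10})$. The union bound over both kinds of pairs is $o(1)$.

Suppose that the strings are short. Then $\bu$ is a whole string, and only substrings of other strings can make it exceptional. This has probability at most $4ML^22^{\eta L-L}\le2^{-\epsilon L/2}$, which is at most $g^{-2}$ outside the elementary case. The expected number of exceptional strings is at most $M/g^2=K/(gL)$. By Markov's inequality, (R1) fails with probability $o(1)$.

\emph{Property (R2).} In a uniform string of length $4m$, the pattern starts at a given position in $(m,2m]$ with probability between $1/(8m)$ and $1/(4m)$. The pattern cannot overlap itself. Given this occurrence, the position is therefore a marker with probability at least $1/2$. These $m$ events are disjoint, so the string has a marker with probability at least $1/16$.

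Condition on all seeds except the walk for $m$. A stretch has no marker only if each vertex of the walk lies in a prescribed set of density at most $15/16$. By the hitting property of expander walks~\cite{HLW}, this has probability at most $(15/16+1/32)^{\tau-1}\le g^{-2}$. The expected number of such stretches is at most $K/g$, so (R2) fails with probability $o(1)$.

\emph{Property (R3).} For uniform bits, the substrings of length $b$ at two different positions agree with probability $2^{-b}$, even if they overlap. The expected number of positions counted in (R3) is at most $8ng^42^{-b}\le8K/g$. Thus (R3) fails with probability $o(1)$.

\emph{Property (R4).} Consider a group of length $\Lambda$, so $gw<\ell\le\Lambda\le3g\ell$. Put $k=\lceil\Lambda/(gw)\rceil\le2\Lambda/(gw)$. A self-matching of size $2k$ contains $k$ pairs in which every $\bv_i$ lies on the same side of $\bu_i$. There are at most $\binom{\Lambda}{k}^3\le(eg^2)^{3k}$ choices of their positions, and each choice involves at most $5kw\le30\ell\le700\log n$ bits.

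If the $\bv_i$ lie to the left, expose uniform bits from left to right. When $\bu_i$ is reached, $\bv_i$ and all earlier pairs are known. By (F1), the $i$-th condition then holds with probability at most $2^{\eta w-w}$. The other side is symmetric. Hence a self-matching of size $2k$ exists with probability at most $8((eg^2)^32^{-w/2})^k\le g^{-2}$.

The maximum size never exceeds $\Lambda/w$, so its expectation is at most $2k+\Lambda/(wg^2)\le5\Lambda/(gw)$. The sum over all groups has expectation at most $5K/w$, and (R4) fails with probability at most $1/10$.

\emph{Suspicious strings.} If the strings are short, each is uniform. The expected number of suspicious strings is at most $MM'2^{\kappa+\eta L-L}\le M'2^{-\epsilon L/2}$. This is $o(K/L)$, since $M'=O(K\log g/L)=O(K)$.

If the strings are long, a given substring of length $\lfloor\ell/2\rfloor$ has fewer than $\ell/10$ ones with probability $O(2^{-\ell/8})$. With probability $1-o(1)$ there is no such substring. The first $L_0$ bits of every string then contain at least $L'/20$ ones. A suspicious string has at most $8\delta L'$ ones there, so no string is suspicious.

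Some seed therefore satisfies all the conditions. Each condition can be tested in $\poly(n)$ time, using dynamic programming for (R4). Exhaustive search over the $\poly(n)$ seeds completes the proof.

\section{Proof of Lemma~\ref{lem:rec}}\label{app:ag}
We may assume that $D$ is a positive integer. If $R/D$ is bounded by a constant, send the indicator vector of $A$. Otherwise send its syndrome with respect to a linear code of length at least $R$ that corrects $D$ errors. Let $q$ be the least power of two with $q-1\ge R/D$. If $D<q$, then $\log R=O(\log(R/D))$ and a binary BCH code suffices.

Otherwise, let $k$ be least with $q^k>D$. Let $F_k$ be the $k$-th function field of the Garcia--Stichtenoth tower over $\mathbb F_{q^2}$~\cite{GS}. Its genus is less than $q^k$, and it has $(q-1)q^k$ rational places lying over completely split places. The extension $F_k/F_{k-1}$ is elementary abelian of degree $q$ and is totally ramified at infinity. Generator matrices of the one-point codes of $F_k$ are computable in polynomial time~\cite{Shum}.

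Choose a subgroup $H$ of the Galois group with $D\le q^k/|H|\le2D$. Its fixed field has at least $(q-1)D\ge R$ evaluation places, and genus at most $2D+1$ by the Hurwitz formula. The one-point codes of the fixed field are the $H$-invariant subcodes of those of $F_k$, so they are obtained by linear algebra. The dual of a suitable one-point code of degree $O(D)$ corrects $D$ errors in polynomial time by the basic decoding algorithm~\cite{HLP}. Its syndrome has $O(D)$ symbols of $2\log q=O(\log(R/D))$ bits each.

\end{document}
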